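# Exact relaxation and optimal detuning in a cavity QED simulator of fermionic superfluidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Real cavity photons have been predicted to protect the phase coherence of a simulated BCS superfluid. The prediction rests on numerics and on the "few-spin conjecture", according to which the complex roots of a Lax vector determine the late-time state. We prove this conjecture for the one- and two-channel mean-field models with bounded spectrum and nondegenerate roots, for quenches of any strength. We then obtain the simulator's dynamical phase diagram in closed form, together with exact expressions for the surviving coherence. At strong disorder the resonance has a hole inside the atomic band. The optimal detuning moves to the band edge, where it outperforms the band centre by an unbounded factor. With photon loss at rate $\kappa$, the coherence lifetime is of order $1/\kappa$.

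---

A quenched superfluid can lose its order, keep a constant order, or oscillate indefinitely. Atoms in optical cavities were proposed as a simulator of these dynamical phases [1]. Experiments have since observed the phases [2] and the power-law decay of Higgs oscillations [3]. In these works the photons are virtual. Kelly, Thompson, Rey and Marino [4] considered real photons instead. Using numerical root searches and simulations, they found enhanced coherence when the cavity is tuned near the centre of an atomic band.

The long-time theory behind these studies was developed in Refs. [5–7]. It asserts that a continuum of spins relaxes to a motion with one collective degree of freedom per pair of isolated Lax roots. Ref. [7] calls this the few-spin conjecture and supports it by linear analysis, by matching conserved quantities, and by numerics. To our knowledge it has not been proved in the nonlinear regime.

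In this Letter we prove it, and use it to put the enhancement of Ref. [4] in exact form. The results replace that work's estimate of the coherence and identify a better operating point at strong disorder. The proof borrows the phase function of nonlinear steepest descent [8], and the idea of characterizing all late-time limits from Remling's work on reflectionless operators [9]. Its central step is a maximum principle that bounds the single-atom propagator uniformly in time.

**Model of the simulator.** Following Ref. [4], we couple $2N$ atoms to one mode,

$$H=\sum_i\epsilon_i\hat\sigma_i^z+g\sum_i(\hat\sigma_i^+\hat a+\text{h.c.})+\Delta_c\hat a^\dagger\hat a ,$$

and set $\chi=g^2/\Delta_c$ and $G^2=2Ng^2=2\chi N\Delta_c$. All our results concern the mean-field equations with $N\to\infty$ taken first.

Let the frequencies $\omega=2\epsilon_i$ have a bounded, compactly supported probability density $\rho$. Write $\vec s(\omega,t)$ for the Bloch vectors and $\vec S=\int\vec s\,\rho\,d\omega$. The phase coherence is $S^+=S_x+iS_y$. The cavity field is the transverse vector $\vec b$ with $b_x-ib_y=2g\langle\hat a\rangle$. The equations of motion are

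$$\dot{\vec s}=(\omega\hat z+\vec b)\times\vec s,\qquad \eta\,\dot{\vec b}=\hat z\times(\Delta_c\vec b+G^2\vec S).\tag{1}$$

Here $\eta=1$ gives the two-channel model. The choice $\eta=0$, $\Delta_c\neq0$ gives the adiabatic, one-channel BCS model.

The quench of Ref. [4] starts from $\vec s=\hat x$ and an empty cavity, with $\Delta_c>0$. Its density is $\rho=1/(2W)$ on the two bands $|\omega\mp\epsilon_0|\le W/2$, where $0<W<2\epsilon_0$. We call this the *two-band quench*.

**Dynamical phases from a relaxation theorem.** By Eq. (1), the Lax vector [7]

$$\vec L(u,t)=\eta(u\hat z+\vec b)-\Delta_c\hat z+G^2\int\frac{\vec s\,\rho\,d\omega}{u-\omega}$$

obeys

$$\partial_t\vec L=(u\hat z+\vec b)\times\vec L.\tag{2}$$

Hence $\vec L^2=\vec L\cdot\vec L$ is conserved. We make two assumptions on the initial state.

- **(H1)** $\vec L^2$ has finitely many zeros $u_j=\mu_j+iA_j$, $j=1,\dots,M$, in the upper half-plane $\mathbb C^+$, and they are simple.

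Put $Q(u)=\prod_j(u-u_j)(u-\bar u_j)$ and $Z=(\vec L^2/Q)^{1/2}$. The branch is fixed by $u^MZ/L_z\to1$ at infinity and $Z(\bar u)=\overline{Z(u)}$.

- **(H2)** For some nonzero polynomial $w$ with only real zeros, $w\vec L(u,0)/Z$ is bounded on bounded subsets of $\mathbb C^+$.

The factor $w$ allows a root to touch the real axis, as happens on a phase boundary.

**Theorem 1.** *Under (H1) and (H2), there is a real polynomial vector $\vec P(u,t)=u^M\hat z+\dots$ such that*

$$\vec L(u,t)-Z(u)\vec P(u,t)\to0\qquad(t\to\infty),\tag{3}$$

*locally uniformly for nonreal $u$ and for large $|u|$. It satisfies $\vec P^2=Q$ and is quasiperiodic with at most $M$ frequencies. It solves Eq. (2) with field $\vec b_\infty$, the transverse part of its $u^{M-1}$ coefficient. In particular $\vec b-\vec b_\infty\to0$ and $\vec S-\vec S_\infty\to0$, where $\vec b_\infty$ and $\vec S_\infty$ obey the second of Eqs. (1).*

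*If one can take $w=1$ and the boundary values of $\vec L(u,0)/Z$ have locally bounded variation, the errors are $O(t^{-1/r})$. The integer $r\le M+1$ is specified in Appendix A.*

For $\eta=1$ and $M\geq1$, dividing $\vec P$ by $M-1$ distinct real linear factors gives the Lax vector of $M-1$ spins and one mode. For $\eta=0$, dividing by $M$ factors gives that of $M$ spins. Theorem 1 is therefore the few-spin conjecture, with convergence to a single trajectory, including its phases. For $M=1$ it also proves the $t^{-1/2}$ law [5,10] as an upper bound far from equilibrium.

The phases $I^{+1}$, $II^{+1}$ and $III^{+1}$ of Ref. [4] correspond to $M=1,2,3$. Define

$$\lambda=\frac{\pi\chi N}{W},\qquad \omega_*=\sqrt{\epsilon_0^2-W^2/4}.$$

**Theorem 2.** *For the two-band quench with $\eta=1$,*

$$M=1+\mathbf 1\big[\,|\Delta_c-\omega_*|<\lambda\Delta_c\big]+\mathbf 1\big[\,\Delta_c+\omega_*<\lambda\Delta_c\big].\tag{4}$$

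*Theorem 1 applies whenever $M\le2$. For $M=3$ it applies except at no more than four detunings for each $(G,\epsilon_0,W)$. Off the phase boundaries its rate bound applies as well.*

The window of persistent oscillations is thus set by $\omega_*$, the geometric mean of the band edges. For $\epsilon_0=6\chi N$ and $W=8\chi N$, Eq. (4) places phase $II^{+1}$ at $3.21<\Delta_c/\chi N<7.36$. This agrees with Ref. [4], which found $II^{+1}$ near $6$ and $I^{+1}$ at $0.1$ and $10.3$.

**Shape of the coherence resonance.** To each root we attach the positive number

$$c_j=\frac{A_j|\mu_j-\Delta_c|}{G^2}=\int\frac{A_j^2\,\rho(\omega)\,d\omega}{(\omega-\mu_j)^2+A_j^2}.\tag{5}$$

In phase $I^{+1}$ of the two-band quench,

$$|\vec b(t)|\to A_1,\qquad |S^+(t)|\to c_1.\tag{6}$$

The estimate in Eq. (3) of Ref. [4] has the square root of the Lorentzian in Eq. (5), which amounts to aligning every spin with its local field. It therefore falls as $1/\Delta_c$. The exact tail, at fixed $\chi N$ and $\lambda<1$, is $c_1\simeq(2\chi N/\Delta_c)^2$.

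In phase $II^{+1}$, where Ref. [4] located the enhancement, the field has the elliptic form known from Ref. [7]. The coherence is

$$|S_\infty^+|^2=c_1^2+c_2^2+2c_1c_2\,\xi+\frac{A_1^2A_2^2}{G^4}(1-\xi^2),\tag{7}$$

where

$$\xi=2\,\mathrm{sn}^2\!\big(\tfrac12\Omega(t-t_0),k\big)-1,\qquad \Omega=|u_1-\bar u_2|,\qquad k^2=4A_1A_2/\Omega^2 .$$

These formulas prove the enhancement. For $W\ge\pi\chi N$ the adiabatic model has no complex root (compare Ref. [1]), so Theorem 1 gives $S^+\to0$. With real photons $M$ is 1 or 2. By Eqs. (6) and (7), the long-time average $\overline{|S^+|}$ is then positive at every detuning.

We next optimize the detuning at fixed $\chi N$, $W$ and $\epsilon_0$, which is the comparison made in Ref. [4].

**Theorem 3.** *Let $\lambda\to0$ at fixed $\epsilon_0$ and $W$. For fixed $\Delta_c$ in the interior of the upper band,*

$$\overline{|S^+|}=\frac{\lambda\Delta_c}{2W}\left|\ln\frac{(\Delta_c+W/2)^2-\epsilon_0^2}{\epsilon_0^2-(\Delta_c-W/2)^2}\right|+O(\lambda^2).\tag{8}$$

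*Over all detunings,*

$$\sup_{\Delta_c>0}\overline{|S^+|}=\big(1+o(1)\big)\,\frac{\epsilon_0+W/2}{2W}\,\lambda\ln\frac1\lambda ,\tag{9}$$

*and every asymptotically optimal detuning tends to $\epsilon_0+W/2$.*

The leading term of Eq. (8) vanishes at $\omega_*$, so the resonance has a hole inside the band. Moving the cavity from the band centre to the optimum gains a factor proportional to $\ln(W/\chi N)$. This logarithm comes from the sharp band edge. The example of Ref. [4] has $\lambda\approx0.39$, so Theorem 3 does not conflict with its numerical data.

**Cavity loss.** A linewidth $\kappa$ adds $-\kappa\vec b/2$ to $\dot{\vec b}$ and breaks integrability. Ref. [4] found numerically that the effect survives for times of order $1/\kappa$. This holds at every parameter value.

**Theorem 4.** *For any two-band quench with $\eta=1$, there are $c,T,\delta,\kappa_0>0$ such that*

$$\frac1T\int_t^{t+T}|S^+|\,dt'\ge c\qquad\text{whenever }0\le\kappa\le\kappa_0,\ \ t\ge0,\ \ \kappa t\le\delta .$$

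*Conversely, for $0<\kappa\le\kappa_0$ the mean of $|S^+|^2$ over $[0,t]$ is $O\big(t^{-1}+(\kappa t)^{-1/2}\big)$.*

**Conclusion.** Under (H1) and (H2), counting Lax roots is a rigorous way to find the late-time state of both pairing models. For the simulator it gives exact phase boundaries and coherences, and it shows that strongly broadened ensembles are best protected near the band edge. Multiple complex roots, inhomogeneous couplings and finite-$N$ corrections are not covered by Theorem 1.

## References

1. R. J. Lewis-Swan *et al.*, Phys. Rev. Lett. **126**, 173601 (2021).
2. D. J. Young *et al.*, Nature **625**, 679 (2024).
3. C. Maruko *et al.*, arXiv:2610.14171.
4. S. P. Kelly, J. K. Thompson, A. M. Rey and J. Marino, arXiv:2202.05851.
5. E. A. Yuzbashyan, O. Tsyplyatyev and B. L. Altshuler, Phys. Rev. Lett. **96**, 097005 (2006).
6. R. A. Barankov and L. S. Levitov, Phys. Rev. Lett. **96**, 230403 (2006).
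7. E. A. Yuzbashyan, M. Dzero, V. Gurarie and M. S. Foster, Phys. Rev. A **91**, 033628 (2015).
8. P. Deift and X. Zhou, Ann. Math. **137**, 295 (1993); P. Deift, S. Venakides and X. Zhou, Commun. Pure Appl. Math. **47**, 199 (1994).
9. C. Remling, Ann. Math. **174**, 125 (2011).
10. A. F. Volkov and Sh. M. Kogan, Sov. Phys. JETP **38**, 1018 (1974).
11. J. B. Garnett, *Bounded Analytic Functions* (Springer, 2007), Chs. I–II.
12. H. M. Farkas and I. Kra, *Riemann Surfaces* (Springer, 1992), Ch. II.
13. D. F. G. Fiorillo and G. G. Raffelt, arXiv:2303.12143.

## Appendix A: Proof of the relaxation theorem

Equations (1) conserve $|\vec s|$ and $\eta|\vec b|^2+2G^2S_z$, and for $\eta=0$ they give $\vec b=-G^2\vec S_\perp/\Delta_c$. Solutions are therefore global and $\vec b$ is bounded.

Fix a compact interval $I$ whose interior contains the support of $\rho$ and all real zeros of $w$ and $\vec L^2$. Then $Z$ is analytic and nonzero on $\mathbb C\setminus I$. Define $U(u,t)$ by

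$$i\partial_tU=\tfrac12(u\sigma^z+\vec b\cdot\vec\sigma)U,\qquad U(u,0)=1.$$

This matrix is entire in $u$, has determinant one, and is unitary for real $u$. Equation (2) says

$$\vec L(u,t)\cdot\vec\sigma=U\,\vec L(u,0)\cdot\vec\sigma\,U^{-1}.\tag{A1}$$

We use three standard facts about functions that are bounded and analytic on one side of an interval [11]:

- They have boundary values almost everywhere.
- Bounded pointwise convergence implies weak-$*$ convergence of the boundary values.
- Two such functions on opposite sides with equal boundary values continue each other.

Constants $C$ below do not depend on $t$.

### 1. The phase function

Let $\Gamma$ be the compact Riemann surface $y^2=Q(u)$, with points $\infty_\pm$ at which $y/u^M\to\pm1$. There is a harmonic function $h$ on $\Gamma\setminus\{\infty_\pm\}$ such that $h\mp\frac12\mathrm{Im}\,u$ is bounded near $\infty_\pm$. It is unique up to a constant [12]. For $M=0$, $\Gamma$ consists of two spheres and we set $h=\pm\frac12\mathrm{Im}\,u$.

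Uniqueness lets us normalize $h(u,-y)=-h(u,y)$, and then gives $h(\bar u,\bar y)=-h(u,y)$. Thus $h$ vanishes at the branch points and over the real axis.

Join the $u_j$ to distinct real points left of $I$ by disjoint arcs $\Sigma_j$. The domain $D=\mathbb C^+\setminus\bigcup_j\Sigma_j$ is simply connected. On $D$ take the branch $y\sim u^M$, and the analytic function $\theta$ with

$$\mathrm{Im}\,\theta=h,\qquad \theta=u/2+O(1/u).$$

The numbers $\theta_j=\theta(u_j)$ are real. Since $h$ is odd in $y$, the ratio $(\theta-\theta_j)/y$ is analytic across $\Sigma_j$, including at $u_j$.

It follows that $2y\theta'$ is analytic in $\mathbb C^+$ and real on the axis. By reflection it is a real monic polynomial of degree $M$. Let $r-1$ be the largest order of its zeros on $I$, with $r=1$ if there are none. Then $r\le M+1$.

### 2. A bound uniform in time

On the part of $\Gamma$ not lying over $I$, put

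$$n(t)=\frac{\vec L(u,t)\cdot\vec\sigma}{yZ},\qquad n=n(0),\qquad \Psi=U\,\frac{1+n}{2}.$$

Then $n(t)^2=1$, and Eq. (A1) gives $n(t)\Psi=\Psi$. Near $\infty_\pm$, for either value of $\eta$,

$$u\sigma^z+\vec b\cdot\vec\sigma=\pm u\,n(t)+O(1/u).$$

Hence $i\partial_t\Psi=[\pm u/2+O(1/u)]\Psi$. At fixed $t$, Gronwall's inequality yields

$$\Psi=e^{\mp iut/2}\left[\tfrac12(1\pm\sigma^z)+O(1/u)\right].\tag{A2}$$

Let $m=M+\deg w$. Let $\phi=\ln|u|+O(1)$ be the Green function of $\mathbb C\setminus I$, which vanishes on $I$. The matrix $y\Psi$ is holomorphic at the branch points, so

$$\Phi=\ln\|wy\Psi\|-th-m\phi$$

is subharmonic. By Eq. (A2) it is bounded above near $\infty_\pm$, so it extends subharmonically to these points.

As $u\to I$, we have $h\to0$, $\phi\to0$ and $\|U\|\to1$. By (H2), $\limsup\Phi\le C$ there. The maximum principle gives $\Phi\le C$ everywhere, for all $t$.

Now define on $D$

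$$E(u,t)=Ue^{it\theta n}=e^{it\theta}U\frac{1+n}2+e^{-it\theta}U\frac{1-n}2 .$$

Set $\tau(t)=(t\theta_1,\dots,t\theta_M)$ modulo $2\pi$. With $\tau=\tau(t)$, the matrix $E$ has the following two properties.

**(i)** $E$ is analytic on $D$ and extends analytically to a fixed neighbourhood of infinity. It satisfies

$$\det E=1,\qquad E(\infty)=1,\qquad \|E\|\le C\,\frac{(1+|u|)^m}{|yw|}.$$

This follows from $\Phi\le C$ on both sheets and from Eq. (A2).

**(ii)** $Ee^{-i\tau_jn}$ is analytic across $\Sigma_j$, including at $u_j$.

Indeed, this product equals $U\exp[it(\theta-\theta_j)n]$, whose exponent is analytic there. The bound in (i), together with the maximum principle near $u_j$, makes the product locally bounded uniformly in $t$. Both properties therefore pass to limits.

### 3. An identity on the real axis

For almost every real $\omega$, put $\varsigma=\operatorname{sgn}\theta'(\omega)$ and $\Pi=\frac12[1-\varsigma\,n(\omega+i0)]$. This is a rank-one projector, in general not orthogonal. Let $\Pi_o$ be the orthogonal projector onto its range, and set $K=\Pi_o-\Pi$.

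From $\Pi_o\Pi=\Pi$ and $\Pi\Pi_o=\Pi_o$ we get

$$K^2=K\Pi=0,\qquad \Pi K=\Pi_oK=K.$$

Outside $I$ the matrix $n$ is Hermitian, so $K=0$.

Write $e=e^{i\varsigma t\theta}$, so that $E=U[e(1-\Pi)+e^{-1}\Pi]$. Define

$$V=U[e(1-\Pi_o)+e^{-1}\Pi_o]\in SU(2).$$

Then $E-V=(e-e^{-1})UK$ and $EK=e^{-1}UK$. Combining these gives

$$E(1+K)=V+e^{2i\varsigma t\theta}EK.\tag{A3}$$

### 4. Late-time limits are unique

Suppose $t_\nu\to\infty$ and $\tau(t_\nu)\to\tau$. By Montel's theorem, a subsequence of $E(\cdot,t_\nu)$ converges to a matrix $E^\tau$ satisfying (i) and (ii). We claim that it also satisfies

**(iii)** $V^\tau:=E^\tau(1+K)\in SU(2)$ almost everywhere on $\mathbb R$.

Take a compact real interval that avoids the zeros of $w\theta'$ and the ends of the arcs. On it $K$ is bounded. In a thin rectangle above it, $\varsigma h>0$. There $e^{2i\varsigma t\theta}E$ is uniformly bounded and tends to zero pointwise. So the last term of Eq. (A3) tends weak-$*$ to zero, and $V^\tau$ is a weak-$*$ limit of $SU(2)$-valued functions.

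Write $\widetilde X=\sigma^y\bar X\sigma^y$. A matrix lies in $SU(2)$ exactly when $\widetilde X=X$ and $\det X=1$. The first condition is real-linear, so it survives weak limits. The second holds for $V^\tau$ because $\det E^\tau=1$ and $K$ is nilpotent. This proves (iii).

Properties (i)–(iii) determine $E^\tau$. To see this, let $E_1$ and $E_2$ both satisfy them and put $Y=E_1E_2^{-1}$.

- By (ii), $Y$ is analytic in $\mathbb C^+$.
- By (iii), its boundary values lie in $SU(2)$. It therefore continues across $\mathbb R$ by $Y(\bar u)=\widetilde{Y(u)}$.
- By (i), it has at worst poles at the zeros of $w$. Boundedness on $\mathbb R$ excludes them.

So $Y$ is entire with $Y(\infty)=1$, and Liouville's theorem gives $Y=1$.

We have shown that $E(\cdot,t)\to E^\tau$ whenever $t\to\infty$ with $\tau(t)\to\tau$. Let $\mathcal T$ be the compact set of such limits $\tau$. Dirichlet's approximation theorem supplies times $t_\nu\to\infty$ with $\tau(t_\nu)\to0$, so $\mathcal T$ contains $\tau(t)$ for every real $t$. A diagonal argument shows that $E^\tau$ is continuous on $\mathcal T$. Compactness then gives

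$$E(\cdot,t)-E^{\tau(t)}\to0.\tag{A4}$$

### 5. The limit is a few-spin solution

Define $\vec P^\tau\cdot\vec\sigma=yE^\tau n(E^\tau)^{-1}$, so that $(\vec P^\tau)^2=Q$. By (ii) and the analyticity of $yn$, the vector $\vec P^\tau$ is analytic in $\mathbb C^+$.

On the real axis, $E^\tau=V^\tau(1-K)$ and $(1-K)\Pi(1+K)=\Pi_o$. Therefore

$$\vec P^\tau\cdot\vec\sigma=\varsigma y\,V^\tau(1-2\Pi_o)(V^\tau)^{-1},$$

which is Hermitian with norm $\sqrt Q$. The reflection argument of step 4 makes $\vec P^\tau$ entire. Since $\vec P^\tau\sim u^M\hat z$ at infinity, it is a real polynomial.

Equation (A1) can be written $\vec L(u,t)\cdot\vec\sigma=Zy\,EnE^{-1}$. Thus Eq. (A4) proves Eq. (3) with $\vec P(u,t)=\vec P^{\tau(t)}(u)$. Vitali's theorem extends the convergence across the arcs. The Laurent coefficients at infinity give the convergence of $\vec b$ and $\vec S$.

For the Dirichlet times, $Z\vec P(u,t)=\lim_\nu\vec L(u,t_\nu+t)$ at every real $t$. The integrated forms of Eq. (2) and of the field equation pass to this limit by bounded convergence.

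### 6. The rate

Assume $w=1$ and bounded variation. The matrix $K$ is a smooth function of $\Pi$, because $\Pi_o=\Pi\Pi^\dagger/\mathrm{tr}\,\Pi\Pi^\dagger$ and the trace is at least one. So $K$ has bounded variation on $I$.

Put $Y=E(\cdot,t)(E^{\tau(t)})^{-1}$. It is analytic and uniformly bounded in $\mathbb C^+$. By Eq. (A3), its boundary value is an $SU(2)$ matrix plus

$$R=e^{2i\varsigma t\theta}EK(E^{\tau(t)})^{-1}.$$

Extending $Y$ by reflection and applying Cauchy's formula gives

$$Y(u)=1+\frac1{2\pi i}\int_I\frac{R-\widetilde R}{\omega-u}\,d\omega.\tag{A5}$$

Split $I$ at the zeros of $\theta'$. Let $[a_1,a_2]$ lie in one piece, and let $f$ be bounded and analytic just above $I$. Deform $[a_1,a_2]$ into the two paths $\varsigma\theta(u)=\varsigma\theta(a_{1,2})+ix$, $0\le x\le x_0$, and the level curve joining their ends. The height $x_0$ can be chosen independently of $a_1$ and $a_2$.

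On the two paths $|du/dx|\le Cx^{1/r-1}$, and the level curve contributes an exponentially small amount. Hence

$$\Big|\int_{a_1}^{a_2}e^{2i\varsigma t\theta}f\,d\omega\Big|\le C\|f\|_\infty\,t^{-1/r}.$$

Integration by parts preserves this bound when a factor of bounded variation is inserted. Each entry of the integral in Eq. (A5) is a finite sum of such integrals and their conjugates. So $Y=1+O(t^{-1/r})$ locally uniformly off $I$. The rate follows from $\vec L\cdot\vec\sigma=Z\,Y(\vec P\cdot\vec\sigma)Y^{-1}$. ∎

## Appendix B: Lax roots of the two-band quench

Put $\beta=G^2/(2W)=\lambda\Delta_c/\pi$ and

$$\ell(u)=\int_{\rm bands}\frac{d\omega}{u-\omega}=\ln\frac{(u+W/2)^2-\epsilon_0^2}{(u-W/2)^2-\epsilon_0^2}.$$

In $\mathbb C^+$ we have $-\pi<\mathrm{Im}\,\ell<0$. The initial Lax vector is $(\eta u-\Delta_c)\hat z+\beta\ell\,\hat x$, so

$$\vec L^2=f_+f_-,\qquad f_\pm=\eta u-\Delta_c\mp i\beta\ell .$$

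**Regularity.** At the band edges $|\ell|\to\infty$, so $\vec L/Z$ is bounded there. Elsewhere $f_\pm$ continue analytically through the axis from above. They therefore have finitely many zeros in the closed half-plane, each of finite order, and (H2) holds.

If no zero is real, we may take $w=1$. On each side of an edge, $\vec L/Z$ is analytic in $\omega$ and $1/\ell$, so it has bounded variation.

**Adiabatic model.** For $\eta=0$, a root in $\mathbb C^+$ requires $\ell=-i\pi/\lambda$. This is impossible when $\lambda\le1$, so $M=0$.

**Root count.** For $\eta=1$ we use the argument principle, as in the Nyquist criteria for related spin models [13]. On the real axis,

$$f_\pm=\omega-\Delta_c\mp\pi\beta\,\mathbf 1_{\rm bands}\mp i\beta\,\mathrm{Re}\,\ell .$$

The function $\mathrm{Re}\,\ell$ vanishes only at $-\omega_*$, $0$ and $\omega_*$. It crosses zero upward, downward and upward, respectively. The points $\pm\omega_*$ lie in the bands, and $0$ does not.

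We count signed crossings of the negative real axis by $f_+$, and of the positive real axis by $f_-$. Small indentations at the edges contribute none, since $|\mathrm{Im}f_\pm|\to\infty$ there. A large semicircle contributes none, since $\mathrm{Im}f_\pm>0$ near its relevant end. For $\Delta_c>0$, the numbers of zeros of $f_\pm$ in $\mathbb C^+$ are thus

$$M_+=1-1+\mathbf 1[\Delta_c>\omega_*-\pi\beta],$$

$$M_-=\mathbf 1[\Delta_c<\pi\beta-\omega_*]+\mathbf 1[\Delta_c<\omega_*+\pi\beta].$$

Their sum is Eq. (4).

Real zeros occur only on the phase boundaries, at $\pm\omega_*$. There $f_\pm'=1\mp i\beta\ell'$ is nonreal. The zero is thus simple, and it crosses the axis as $\Delta_c$ varies at fixed $\beta$. On a boundary $M$ therefore takes the smaller adjacent value, as Eq. (4) states.

**Simplicity.** A zero $\mu+iA$ of $f_\pm$ satisfies

$$\mu-\Delta_c=\mp\beta\,\mathrm{Im}\,\ell,\qquad A=\pm\beta\,\mathrm{Re}\,\ell.\tag{B1}$$

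Zeros of $f_+$ have $\mu>\Delta_c$ and zeros of $f_-$ have $\mu<\Delta_c$, so they never coincide. If $M\le2$, then $M_\pm\le1$ and all roots are simple.

If $M=3$, then $M_+=1$, so one root is always simple. A double zero of $f_-$ must solve $1+i\beta\ell'=0$. This equation has at most four solutions, and each fixes $\Delta_c$. Theorem 2 follows. ∎

The first relation in Eq. (B1) also gives the second equality in Eq. (5).

## Appendix C: Coherence in phases $I^{+1}$ and $II^{+1}$

**Lemma.** *Let $\vec b$ rotate uniformly at frequency $\nu$, with $\vec b=0$ allowed. Let $\vec L$ solve Eq. (2) for all real $t$. Suppose it is bounded in $t$ and analytic in a disc in $\mathbb C^+$ that avoids the line $\mathrm{Re}\,u=\nu$. Then $\vec L^2$ has no simple zero in the disc.*

*Proof.* In the rotating frame, $\partial_t\vec L=\vec B\times\vec L$ with constant $\vec B=(u-\nu)\hat z+\vec b(0)$. The eigenvalues are $0$ and $\pm i(\vec B^2)^{1/2}$. Since $\vec B^2$ is nonreal, the last two have nonzero real parts. Boundedness forces $\vec L=p(u)\vec B$, with $p=L_z/(u-\nu)$ analytic. Thus $\vec L^2=p^2\vec B^2$ with $\vec B^2\ne0$. ∎

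**One root.** Here $\vec P=(u-\mu_1)\hat z+\vec b_\infty$, with $|\vec b_\infty|=A_1$. Equation (2) makes $\vec b_\infty$ rotate at frequency $\mu_1$. The field equation then gives $G^2\vec S_{\infty\perp}=(\mu_1-\Delta_c)\vec b_\infty$, which proves Eq. (6).

For $\lambda<1$ and large $\Delta_c$, the root belongs to $f_+$. Then $\mu_1>\Delta_c$ and $\ell(u_1)\simeq2W/u_1$. Hence $u_1-\Delta_c\to2i\chi N$, and Eq. (5) gives the stated tail.

**Two roots.** Write $\vec P=P_z\hat z+u\vec b+\vec v$ with $\vec v$ transverse, dropping the subscript $\infty$. Matching the $u^3$ and $u^2$ terms of $\vec P^2=Q$ gives

$$P_z=(u-\mu_1)(u-\mu_2)+A_1A_2\xi,\qquad |\vec b|^2=A_1^2+A_2^2-2A_1A_2\xi$$

for a real function $\xi(t)$. Equation (2) gives

$$A_1A_2\dot\xi=(\vec b\times\vec v)_z,\qquad \dot{\vec b}=\hat z\times[\vec v+(\mu_1+\mu_2)\vec b].\tag{C1}$$

The quadratic $|u\vec b+\vec v|^2=Q-P_z^2$ has discriminant $-4|\vec b\times\vec v|^2$. Computing the discriminant from the right-hand side yields

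$$\dot\xi^2=(1-\xi^2)\big[(\mu_1-\mu_2)^2+A_1^2+A_2^2-2A_1A_2\xi\big].$$

The bracket equals $(\mu_1-\mu_2)^2+|\vec b|^2>0$, so $|\xi|\le1$.

If $\xi$ were constant, either $\vec b=0$ or $\vec v$ would be a constant multiple of $\vec b$. The field would rotate uniformly. Since $\mu_1\ne\mu_2$, this contradicts the Lemma applied to $\vec P$. The coefficients of $\vec P$ obey a polynomial differential equation, so $\xi$ is analytic in $t$. Being nonconstant, it is the elliptic function stated after Eq. (7).

Put $d_j=\mu_j-\Delta_c$ and $u_0=\mu_1+\mu_2-\Delta_c$. Comparing Eq. (C1) with Eq. (1) gives $G^2\vec S_\perp=u_0\vec b+\vec v$. Therefore

$$G^4|S^+|^2=Q(u_0)-P_z(u_0)^2=(d_2^2+A_1^2)(d_1^2+A_2^2)-(d_1d_2+A_1A_2\xi)^2 .$$

Expanding and using $d_1d_2<0$ gives Eq. (7).

## Appendix D: Optimal detuning at strong disorder

Set $W=1$, $\omega_\pm=\epsilon_0\pm\frac12$ and $\Lambda=\ln(1/\lambda)$. For $\lambda<1$ we have $M\le2$. By Eq. (B1),

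$$c_j=\tfrac12\beta\,\big|\mathrm{Re}\,\ell(u_j)\,\mathrm{Im}\,\ell(u_j)\big|.\tag{D1}$$

A point can be close to only one band edge. Hence $|\mathrm{Re}\,\ell(u)|\le\ln^+(1/\mathrm{Im}\,u)+C$, where $\ln^+=\max(\ln,0)$. At a root, either $|\mathrm{Re}\,\ell|\le1$ or $A_j\ge\beta$. In both cases

$$|\ell(u_j)|\le\ln^+(1/\beta)+C,\qquad |u_j-\Delta_c|=\beta|\ell(u_j)|.\tag{D2}$$

**Large detuning.** Above a large fixed $\Delta_c$, Eq. (D2) gives $|u_1|\ge\Delta_c/2$ for small $\lambda$. Then $\ell(u_1)=O(1/\Delta_c)$ and $c_1=O(\lambda)$ uniformly.

**Bounded detuning.** For the remaining detunings, Eqs. (D1) and (D2) give

$$|u_j-\Delta_c|=O(\lambda\Lambda),\qquad c_j\le\tfrac12\Delta_c\lambda\Lambda+O(\lambda).\tag{D3}$$

If $\Delta_c$ stays a fixed distance from $\omega_\pm$, then $\ell(u_j)=O(1)$. It follows that $u_j-\Delta_c=O(\lambda)$ and $c_j=O(\lambda)$.

Inside the band with $M=1$, inserting $\ell(u_1)=\ell(\Delta_c+i0)+O(\lambda)$ into Eq. (D1) gives Eq. (8).

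If $M=2$, then $\Delta_c-\omega_*=O(\lambda)$, so $\mathrm{Re}\,\ell(u_j)=O(\lambda)$. Both $A_j$ and $c_j$ are then $O(\lambda^2)$. Equation (7) gives $|S^+_\infty|=O(\lambda^2)$, which again agrees with Eq. (8).

**The optimum.** Coherence of order $\lambda\Lambda$ thus requires $\Delta_c$ to approach $\omega_-$ or $\omega_+$. By Eq. (D3), it is then at most $\frac12[\omega_\pm+o(1)]\lambda\Lambda$.

To attain the larger bound, choose $\Delta_c=\omega_+-\lambda\Lambda^2$. Equation (D3) gives $u_1-\omega_+=-\lambda\Lambda^2[1+O(1/\Lambda)]$. Near $\omega_+$, the function $\ell(u)+\ln(u-\omega_+)$ is analytic and real on the axis. Hence $\mathrm{Re}\,\ell(u_1)=\Lambda+O(\ln\Lambda)$ and $\mathrm{Im}\,\ell(u_1)\to-\pi$. Equation (D1) now gives Eq. (9). ∎

## Appendix E: Dynamics with photon loss

With loss, the two conservation laws become

$$\frac{d}{dt}\big(|\vec b|^2+2G^2S_z\big)=-\kappa|\vec b|^2,\qquad \partial_t\vec L^2=-\kappa\,\vec b\cdot\vec L .$$

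Since $S_z\ge-1$, the first gives $|\vec b|^2\le2G^2$ and $\kappa\int_0^\infty|\vec b|^2dt\le2G^2$.

**Lower bound.** By Appendix B, $\vec L^2$ initially has a simple root off the line $\mathrm{Re}\,u=\Delta_c$. Choose a closed disc around it in $\mathbb C^+$ that avoids this line and the other roots. On the disc, $\vec L$ is bounded uniformly in $t$ and $\kappa$. So there is $\delta>0$ such that, on its boundary,

$$|\vec L^2(u,t)-\vec L^2(u,0)|\le\tfrac12|\vec L^2(u,0)|\qquad\text{for }\kappa t\le2\delta.\tag{E1}$$

Suppose the lower bound of Theorem 4 fails for this $\delta$. Then for each integer $\nu$ there are $\kappa_\nu\le\nu^{-2}$ and $t_\nu\ge0$ with $\kappa_\nu t_\nu\le\delta$ and

$$\int_{t_\nu}^{t_\nu+2\nu}|S^+|\,dt\le1/\nu .$$

Shift the time origin to $t_\nu+\nu$. The functions $\vec b$, $\vec S$ and $\vec L$ are uniformly bounded and equicontinuous, so a subsequence converges locally uniformly.

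The limit solves Eq. (2) for all real times and has $S^+\equiv0$. Its field therefore rotates uniformly at frequency $\Delta_c$. By Eq. (E1) and Rouché's theorem, its $\vec L^2$ has exactly one zero in the disc, counted with multiplicity. This contradicts the Lemma of Appendix C.

**Upper bound.** The field equation reads

$$G^2\vec S_\perp=-\hat z\times(\dot{\vec b}+\kappa\vec b/2)-\Delta_c\vec b .$$

Take the scalar product with $\vec S_\perp$ and integrate the $\dot{\vec b}$ term by parts. Since $\dot{\vec S}$ is bounded,

$$\int_0^t|S^+|^2dt'\le C+C\int_0^t|\vec b|\,dt'\le C+C\sqrt{t/\kappa}.$$

Dividing by $t$ completes the proof of Theorem 4. ∎
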